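\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of square packing with $O(x^{3/5})$ wasted area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Bui and McClenagan that unit squares can be packed into a square of side length $x$ with wasted area $O(x^{3/5})$. The packing repeats two quadrilaterals with explicit integer vertices, slightly enlarged.
\end{abstract}

\section{Introduction}

Pack as many unit squares as possible, with disjoint interiors, into a square of side length $x$, and let $W(x)$ be the area left uncovered. The problem is to bound $W(x)$ for large real $x$.

Axis-aligned squares give $W(x)\in O(x)$. By tilting some of the squares, Erd\H{o}s and Graham \cite{EG} obtained $O(x^{7/11})$. Chung and Graham \cite{CG09} lowered this to $O(x^{(3+\sqrt2)/7}\log x)$, and Wang, Dong and Li \cite{WDL} to $O(x^{5/8})$. The bound $O(x^{3/5})$ was stated in \cite{CG20}, but that proof contains an error \cite{AB}. It was established independently by McClenagan \cite{M24,M26} and Bui \cite{Bui}. As for lower bounds, Roth and Vaughan \cite{RV} showed that $W(n+\frac12)\in\Omega(n^{1/2})$ for integers $n$.

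This article gives a simpler proof that $W(x)\in O(x^{3/5})$. There are three steps. Section~\ref{sec:quad} gives a sufficient condition for a quadrilateral to hold $N^2$ unit squares. Section~\ref{sec:trap} packs a right trapezoid using translates of two such quadrilaterals. Section~\ref{sec:red} reduces the square to four trapezoids. No result from the literature is assumed.

\subsection{Note on the earlier proofs}

The geometric ideas come from earlier work. The interlocking rows and columns of Section~\ref{sec:quad} appear in the two packing algorithms of \cite[Sections~2 and~3]{M26}. They also appear in the quadrilateral of \cite[Section~3]{Bui} and its dual, which were inspired by \cite{WDL}. The closest work is \cite{M26}, from which we take the idea of alternating an acute and an obtuse version of this arrangement. The reduction to trapezoids goes back to \cite{EG}.

In both earlier proofs, much of the effort goes into making consecutive pieces fit. In \cite{Bui}, the tilt changes from one quadrilateral to the next according to a nonlinear recurrence. This recurrence has to be controlled, and quadrilaterals with unequal numbers of rows and columns have to be analyzed. In \cite{M26}, several angles are defined by trigonometric equations and compared by Taylor expansion, and a stack length is chosen anew in every round to stop an error from accumulating.

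Three changes remove this work.
\begin{itemize}
\item One lemma, proved in oblique coordinates, covers both the acute and the obtuse arrangement. Its hypotheses are inequalities on four lengths, so there is no angle to solve for.
\item The quadrilaterals have integer vertices and repeat exactly, so nothing drifts or accumulates. A single dilation provides all the room that the lemma needs.
\item We choose the slope of the trapezoid first and its height afterwards. It is therefore enough to treat one convenient sequence of slopes.
\end{itemize}

\section{Summary of the Standard Technique}
\label{sec:standard}

A \emph{stack} of length $n$ is a $1\times n$ rectangle made of $n$ unit squares. When tilted by an angle $\sigma$ from the vertical, it has height $n\cos\sigma+\sin\sigma$.

Following \cite{EG}, take a horizontal strip of height
\begin{equation}\label{eq:height}
h=n\cos\sigma+\sin\sigma+\delta,\qquad \delta\ge0,
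\end{equation}
and cut it along parallel lines that are at distance $1$ apart and make the angle $\sigma$ with the vertical. Each resulting parallelogram holds one stack of length $n$, with wasted area
\begin{equation}\label{eq:strip}
h\sec\sigma-n=\tan\sigma+\delta\sec\sigma .
\end{equation}
In a rectangle, this method leaves a right trapezoid at each end. The difficulty lies in packing these trapezoids.

\section{A Quadrilateral Holding $N^2$ Squares}
\label{sec:quad}

We write $\dist(R,PQ)$ for the distance from the point $R$ to the line $PQ$.

\begin{lemma}\label{lem:quad}
Let $PQRS$ be a convex quadrilateral whose angle at $P$ is $90^\circ\pm\theta$, where $0\le\theta<90^\circ$. Let $N$ be a positive integer and $L=N+3\tan\theta$. If the four lengths
\[
|PQ|,\qquad |PS|,\qquad \dist(R,PQ),\qquad \dist(R,PS)
\]
lie in $[L,L+1]$, then $N^2$ unit squares can be packed into $PQRS$.
\end{lemma}

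\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\foreach \i in {0,...,4}{\foreach \j in {\i,...,4}{
  \draw[fill=cyan!25] ({\j+0.2349*\i+0.21256},\i) rectangle ++(1,1);}}
\begin{scope}[rotate=-12]
\foreach \i in {1,...,4}{\foreach \j in {\i,...,4}{
  \draw[fill=yellow!40] ({\i-1},{\j+0.2349*\i}) rectangle ++(1,1);}}
\end{scope}
\draw[thick] (0,0) node[below left]{$P$} -- (5.638,0) node[below right]{$Q$}
 -- (6.962,5.638) node[above right]{$R$} -- (1.172,5.515) node[above left]{$S$} -- cycle;
\end{tikzpicture}
\caption{The packing of Lemma~\ref{lem:quad} for $N=5$. The rows lie in the half-strips $H_i$, and the columns in the half-strips $V_i$.}
\label{fig:quad}
\end{figure}

\begin{proof}
Put $s=\sec\theta$ and $t=\tan\theta$, so that $0\le s-1\le t$. Let $u$ and $v$ be the unit vectors from $P$ towards $Q$ and $S$, and give the point $P+pu+qv$ the coordinates $(p,q)$. Its distances to the lines $PQ$ and $PS$ are $|q|/s$ and $|p|/s$. In particular, both coordinates of $R=(p_R,q_R)$ lie in $[sL,s(L+1)]$.

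\emph{Placing the squares.} For $0\le i\le N-1$, the half-strips
\begin{align*}
H_i&=\{(p,q): is\le q\le(i+1)s,\ \ p\ge is\},\\
V_i&=\{(p,q): is\le p\le(i+1)s,\ \ q\ge(i+1)s\}
\end{align*}
have width $1$. All their interiors are disjoint, because $H_i$ and $V_i$ subdivide the region $is\le\min(p,q)\le(i+1)s$. Push a stack of length $N-i$ to the end of $H_i$, and a stack of length $N-i-1$ to the end of $V_i$, as in Figure~\ref{fig:quad}. This places $(2N-1)+(2N-3)+\dots+1=N^2$ squares.

A unit step perpendicular to $u$ changes $p$ by $\pm t$. Hence $p\le is+(N-i)+t$ on the stack in $H_i$. Likewise, $q\le(i+1)s+(N-i-1)+t$ on the stack in $V_i$. Every point $(p,q)$ of either stack therefore satisfies
\begin{equation}\label{eq:box}
is\ \le\ p,q\ \le\ N+t+(i+1)(s-1)\ \le\ L+(i-1)(s-1).
\end{equation}

\emph{Checking that they fit.} For such a point, let $\mu=q/q_R$. By \eqref{eq:box} we have $is\le q\le sL$. Thus $0\le\mu\le1$ and $\mu(L+1)\ge i$, which gives $\mu L\ge i-1$. The point $(1-\mu)Q+\mu R$ of the side $QR$ has second coordinate $q$, and its first coordinate is at least
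\[
(1-\mu)L+\mu sL=L+\mu L(s-1)\ \ge\ L+(i-1)(s-1)\ \ge\ p .
\]
So $(p,q)$ lies in the closed half-plane bounded by $QR$ that contains $P$. Exchanging $p$ and $q$ gives the same for $SR$. Since also $p,q\ge0$ and $PQRS$ is convex, the point lies in $PQRS$.
\end{proof}

\section{Packing a Right Trapezoid}
\label{sec:trap}

From now on, $k$ is a sufficiently large integer, and all implied constants are absolute. Define
\begin{equation}\label{eq:param}
N=2k^2,\qquad \sigma=\arctan\frac{2}{2N+1}.
\end{equation}

\begin{proposition}\label{prop:trap}
Let $T$ be a right trapezoid whose height is at most $3N^2$, whose shorter base has length in $[2N,2N+2]$, and whose legs make the angle $\sigma$ with each other. Then $T$ can be packed with wasted area $O(k^3)$.
\end{proposition}

We first pack a half-plane, and then cut $T$ out of it.

\subsection{Description of the Packing}

In Cartesian coordinates, let $w=(2,2N+1)$ and
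\begin{align*}
A&=(0,0), & B&=(N-1,-2k), & C&=(N,N+1-2k), & D&=(0,N),\\
A'&=A+w, & E&=B+w, & F&=(1,2N+1), & G&=(1,N).
\end{align*}
See Figure~\ref{fig:period}. The line $\ell=BE$ has direction $w$, so it makes the angle $\sigma$ with the vertical. The translates of the path $ADGFA'$ by integer multiples of $w$ form an infinite staircase along the integer grid. It lies to the left of $\ell$, at horizontal distance $N+O(1)$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.33]
\begin{scope}
\clip (-6,0)--(0,0)--(0,8)--(1,8)--(1,17)--(2,17)--(2,20)--(-6,20)--cycle;
\draw[gray!45,step=1] (-6,0) grid (2,20);
\end{scope}
\fill[red!70] (0,8)--(8,5)--(1,8)--cycle;
\fill[red!70] (1,17)--(9,13)--(2,17)--cycle;
\fill[red!70] (7,-4)--(9,13)--(8,5)--cycle;
\draw[fill=cyan!20] (0,0)--(7,-4)--(8,5)--(0,8)--cycle;
\draw[fill=cyan!20] (8,5)--(9,13)--(1,17)--(1,8)--cycle;
\draw (2,17)--(9,13);
\draw[very thick] (0,0)--(0,8)--(1,8)--(1,17)--(2,17)--(2,20);
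\draw (6.8,-5.7)--(9.8,19.8) node[right]{$\ell$};
\node[below left] at (0,0) {$A$};
\node[right] at (7,-4) {$B$};
\node[right] at (8,5) {$C$};
\node[left] at (0,8) {$D$};
\node[right] at (9,13) {$E$};
\node[left] at (1,17) {$F$};
\node[above right] at (1,8) {$G$};
\node[above right] at (2,17) {$A'$};
\end{tikzpicture}
\caption{One period of the dissection, drawn for $k=2$. The next period starts along $A'E$. The three thin triangles are left empty.}
\label{fig:period}
\end{figure}

The region to the left of the staircase is tiled by grid cells. The region between the staircase and $\ell$ is tiled by the translates of the heptagon $ABEA'FGD$. This heptagon splits into
\[
\text{the quadrilaterals } ABCD,\ CEFG\quad\text{and the triangles } BEC,\ DCG,\ FEA'.
\]
Indeed, the boundaries of the five pieces add up to that of the heptagon, and each piece is convex and listed counterclockwise. For the quadrilaterals, this holds because their vertices are within $O(k)$ of those of a square of side $N=2k^2$. The triangles have signed areas $\frac12$, $k-\frac12$ and $k$.

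\begin{lemma}\label{lem:dilate}
There is an absolute constant $K>0$ such that, after dilation by $\lambda=1+K/k^3$, each of $ABCD$ and $CEFG$ can be packed with wasted area $O(k)$.
\end{lemma}

\begin{proof}
Label either quadrilateral $PQRS$, in the order written, and put $a=Q-P$, $b=S-P$, $c=R-P$. Using $4k^2=2N$, we compute:
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|cc}
 & ABCD & CEFG\\ \hline
a & (N-1,\,-2k) & (1,\,N)\\
b & (0,\,N) & (1-N,\,2k-1)\\
c & (N,\,N+1-2k) & (1-N,\,N+2k)\\ \hline
|a|^2 & N^2+1 & N^2+1\\
|b|^2 & N^2 & N^2-4k+2\\
\det(a,c) & N^2+2k-1 & N^2+2k\\
\det(c,b) & N^2 & N^2-1\\ \hline
a\cdot b & -2kN & 2kN-2N+1
\end{array}
\]
Every entry of the middle block is $N^2+O(k)$. Hence the four lengths in Lemma~\ref{lem:quad}, which are
\[
|a|,\qquad |b|,\qquad \det(a,c)/|a|,\qquad \det(c,b)/|b|,
\]
all equal $N+O(1/k)$. The last row gives $\sin\theta=|a\cdot b|/(|a||b|)\in O(1/k)$, so $L=N+O(1/k)$ as well.

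The dilation does not change $\theta$ or $L$, and it increases each of the four lengths by $(2+o(1))K/k$. Fix $K$ large enough. Then, for all large $k$, the four dilated lengths lie in $[L,L+1]$, and Lemma~\ref{lem:quad} packs $N^2$ unit squares. The dilated quadrilateral has area
\[
\tfrac12\lambda^2\bigl(\det(a,c)+\det(c,b)\bigr)=N^2+O(k). \qedhere
\]
\end{proof}

Now dilate the whole dissection by $\lambda$ about the origin. Put one unit square in each dilated cell, pack the dilated quadrilaterals by Lemma~\ref{lem:dilate}, and leave the triangles empty. This packs the half-plane to the left of the line $\lambda\ell$. Each cell wastes $\lambda^2-1\in O(k^{-3})$, and each heptagon wastes $O(k)$.

\subsection{Analysis of the Wasted Area}

\begin{proof}[Proof of Proposition~\ref{prop:trap}]
The vertical axis and $\lambda\ell$ meet at the angle $\sigma$. So, after a reflection if necessary, we can place $T$ with its perpendicular leg on the vertical axis and its slanted leg on $\lambda\ell$, to the right of that axis. Keep the unit squares that lie inside $T$.

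The trapezoid has width $O(k^2)$ and height $O(k^4)$. Its wasted area has three sources.
\begin{itemize}
\item \emph{Cells.} There are $O(k^6)$ cells meeting $T$, and each wastes $O(k^{-3})$.
\item \emph{Heptagons.} They repeat with vertical period $\Theta(k^2)$, so $O(k^2)$ of them meet $T$. Each wastes $O(k)$.
\item \emph{Squares crossing the boundary of $T$.} No square crosses $\lambda\ell$. No square crosses the perpendicular leg either: it lies on a grid line, and it is to the left of the staircase because $T$ has width at least $2N$. The squares crossing a base lie within distance $\sqrt2$ of it, so their total area is $O(k^2)$.
\end{itemize}
The total is $O(k^3)$.
\end{proof}

\section{Reduction from the Square to the Right Trapezoid}
\label{sec:red}

The slope \eqref{eq:param} has already been fixed, so we need a strip height that suits both this slope and the fractional part of $x$. Put $\eta=1-\cos\sigma$. Since $\sigma=(1+o(1))/N$, we have $1/\eta=(2+o(1))N^2$.

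\begin{lemma}\label{lem:height}
For every real $x$, there are an integer $n\ge1$ and a real $\delta\in[0,\eta)$ such that the height $h$ in \eqref{eq:height} satisfies $h\le3N^2$ and $x-h\in\mathbb Z$.
\end{lemma}

\begin{proof}
The numbers $z_n=x-\sin\sigma+n\eta$ increase in steps of $\eta$. Let $m$ be the least integer greater than $z_0$, and let $n$ be the least positive integer with $z_n\ge m$. Then $n\le\lceil1/\eta\rceil$, and $\delta=z_n-m$ lies in $[0,\eta)$. We get $x-h=z_n-n-\delta=m-n$ and $h\le n+2\le3N^2$.
\end{proof}

\begin{theorem}
$W(x)\in O(x^{3/5})$.
\end{theorem}

\begin{proof}
Let $x$ be large, set $k=\lceil x^{1/5}\rceil$, and take $h\in O(x^{4/5})$ from Lemma~\ref{lem:height}. Divide the square into a square of integer side $x-h$, which is packed without waste, and two rectangles of sizes $x\times h$ and $(x-h)\times h$.

View each rectangle as a horizontal strip of height $h$. From one end, cut off a right trapezoid with shorter base $2N$ and slanted leg at the angle $\sigma$ to the vertical. Then cut off the parallelograms of Section~\ref{sec:standard} one at a time, until the shorter base of the remaining trapezoid lies in $[2N,2N+2]$. This is possible because that base starts with length $(1-o(1))x$, and each cut shortens it by $\sec\sigma<2$.

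There are at most $2x$ parallelograms in all. By \eqref{eq:strip}, each wastes at most $\tan\sigma+\eta\sec\sigma\in O(k^{-2})$. By Proposition~\ref{prop:trap}, each of the four trapezoids wastes $O(k^3)$. Therefore
\[
W(x)\in O\bigl(xk^{-2}+k^3\bigr)=O(x^{3/5}). \qedhere
\]
\end{proof}

\section{Discussion}

We briefly motivate the coordinates in Section~\ref{sec:trap}; the proof does not depend on this paragraph. When the four lengths in Lemma~\ref{lem:quad} are equal, the quadrilateral is a kite, and $c=(a+b)\sec\theta$ in the notation of Lemma~\ref{lem:dilate}. If $\sec\theta\approx1+1/N$, its sides are approximately $N,N,N+1,N+1$. A long side of one kite then has room for a short side of the next kite and for one new column of the grid. Taking $\theta\approx1/k$ leads to $N=2k^2$, and the identity
\[
(N-1)^2+(2k)^2=N^2+1
\]
supplies an integer vector of nearly the required length and direction.

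\section{Conclusion}

The bound $W(x)\in O(x^{3/5})$ for all large real $x$ follows from one packing lemma and a periodic dissection with integer vertices. The argument does not narrow the gap between the exponent $3/5$ and the exponent $1/2$ in the lower bound of \cite{RV}.

\end{document}
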